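# Sharp Conversion from Approximate Differential Privacy to Mutual Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Cuff and Yu proved that $(\epsilon,\delta)$-differential privacy and mutual-information differential privacy are equivalent on finite alphabets. Their conversion into mutual information is loose: the coefficient of the logarithm of the alphabet size stays positive even when $\delta=0$. We prove that on an alphabet of size $k$ the leakage is at most $\delta\ln k+(1-\delta)c(\epsilon)$ nats once $k$ passes an explicit threshold, where $c(\epsilon)\le\epsilon^2/8$ is the optimal constant for pure privacy. This is exactly the worst case whenever a certain subset size is an integer.

For small alphabets the formula can fail, and we prove a different sharp bound, attained by mechanisms with three likelihood levels. Together, our bounds determine the optimal conversion to within $0.06$ nats for all $(k,\epsilon,\delta)$, and to within $O(k^{-2})$ for fixed $\epsilon$.

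## 1. Introduction

Differential privacy compares the responses of a mechanism on two similar databases. Mutual information measures how much a response reveals on average. This paper asks how much information the first kind of guarantee allows to escape.

Let a mechanism $P_{Y|X^n}$ act on a database $X^n=(X_1,\dots,X_n)$, and write $X^{-i}$ for the entries other than $X_i$.

**Definition 1 ($(\epsilon,\delta)$-DP).** The mechanism is $(\epsilon,\delta)$-DP if
$$P_{Y|X^n=x^n}(E)\le e^\epsilon P_{Y|X^n=\tilde x^n}(E)+\delta$$
for every event $E$ and all $x^n,\tilde x^n$ differing in one entry. The case $\delta=0$ is called $\epsilon$-DP.

**Definition 2 (MI-DP [2]).** The mechanism is $\mu$-MI-DP if $I(X_i;Y|X^{-i})\le\mu$ nats for every $i$ and every distribution of $X^n$.

The main theorem of Cuff and Yu [2] has three implications:

1. $\epsilon$-DP gives MI-DP.
2. MI-DP gives $(\epsilon,\delta)$-DP.
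3. $(\epsilon,\delta)$-DP gives MI-DP when $k=\min\{|\mathcal Y|,\max_i|\mathcal X_i|\}$ is finite.

The optimal form of the second is known [10]. We give a sharp form of the third, which contains the optimal form of the first.

There is a natural candidate for the worst mechanism: publish the entry with probability $\delta$, and otherwise run the most informative $\epsilon$-DP mechanism. For two inputs its optimality follows from a simulation theorem [7]. With more inputs, different pairs can spend their allowance $\delta$ on different outputs, so a new argument is needed. We show that for large alphabets this freedom gains nothing beyond a rounding effect, whereas for some small alphabets it strictly helps.

## 2. Preliminaries

### 2.1 Notation

Throughout, $\epsilon>0$, $\delta\in[0,1]$ and $k\ge2$. Put
$$\lambda=e^\epsilon,\qquad u=e^{-\epsilon},\qquad m=\frac{\epsilon}{\lambda-1},\qquad \rho=\lambda m=\epsilon+m.$$
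The two main constants are
$$c=\rho-1-\ln\rho,\qquad \alpha=\frac{\rho-1}{\lambda-1}.$$
We also use
$$\phi(z)=\frac{\ln(1+z)}z,\qquad \chi=\frac{1-\alpha}{\lambda\alpha},\qquad \sigma=m-1+\phi(\chi),\qquad\sigma^-=\max\{0,-\sigma\}.$$
Substitution gives
$$m=\alpha(1+\chi),\qquad \chi=\frac{1-m}{\rho-1},\qquad \ln\frac1\alpha-1-c=\ln(1+\chi)-m.\tag{1}$$

The following facts are proved in Appendix A.

**Property 1.** The quantities $m,\alpha,\chi$ decrease in $\epsilon$, starting from $1,\frac12,1$. If $\epsilon\le3$, then $\sigma>0$. For all $\epsilon$, $(2\chi+u)\sigma^-<0.06$.

For positive numbers let $D(M,R)=M\ln(M/R)-M+R\ge0$. For a nonnegative random variable $Z$ with finitely many values, $Z^*$ is its largest value, $Z'$ is an independent copy, and
$$\operatorname{Ent}Z=\mathbb E[Z\ln Z]-\mathbb EZ\ln\mathbb EZ.$$

### 2.2 Private Channels

A channel with rows $W_1,\dots,W_k$ and finitely many outputs is $(\epsilon,\delta)$-DP exactly when
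$$\sum_y\big(W_i(y)-\lambda W_j(y)\big)_+\le\delta\quad\text{for all }i,j.\tag{2}$$

**Definition 3.** $C_k(\epsilon,\delta)$ is the supremum of $I(X;Y)$ over all such channels and all priors.

**Property 2.** An $(\epsilon,\delta)$-DP mechanism with $\min\{|\mathcal Y|,\max_i|\mathcal X_i|\}\le k$ is $C_k(\epsilon,\delta)$-MI-DP. No smaller constant works for all mechanisms with $\max_i|\mathcal X_i|\le k$.

*Proof.* Fixing $X^{-i}$ leaves an $(\epsilon,\delta)$-DP channel from $X_i$ to $Y$. Its mutual information is a supremum over finite quantizations of $Y$, and these preserve privacy. This handles $|\mathcal X_i|\le k$.

If $|\mathcal Y|\le k$, we use the standard support reduction [5]. The mean of $(W_X,H(W_X))$ is a finite convex combination of its values, so the prior may be taken finitely supported. Minimizing $H(Y|X)$ with the output law fixed is then a linear program with at most $k$ equality constraints. It has a solution with at most $k$ atoms.

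Databases with one entry prove the last claim. ∎

## 3. Main Result

### 3.1 The Conversion

For small alphabets we need, for $t\in[0,1]$,
$$\beta=(k-1)u,\qquad P(t)=\frac{1+\beta t}{1+\beta},\qquad \mathcal H(t)=\ln\frac1{P(t)}+\epsilon\big(1-P(t)\big)+m\beta t.$$

**Theorem 1 (Main Result).**

**(a)** If $k\alpha\ge2$, or if $k\alpha\ge1$ and $\epsilon\le3$, then
$$C_k(\epsilon,\delta)\le\delta\ln k+(1-\delta)c.\tag{3}$$
Equality holds for every $\delta$ when $k\alpha$ is an integer. Otherwise the two sides differ by at most $\frac12\min\{1/\lfloor k\alpha\rfloor,(\lambda-1)/k\}^2$.

**(b)** If $1\le k\alpha<2$ and $\epsilon>3$, then (3) holds after adding $\delta\beta\sigma^-$ to the right side, and $\beta\sigma^-<0.06$.

**(c)** If $k\alpha\le1$, then
$$C_k(\epsilon,\delta)\le\ln k-(1-\delta)\min_{0\le t\le\delta,\ t<1}\frac{\mathcal H(t)}{1-t}.\tag{4}$$
The two sides differ by at most $e^{-2\epsilon}/8$. If $\phi(\beta)\ge1-m$, which holds whenever $\epsilon\le3$, then for every $\delta$
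$$C_k(\epsilon,\delta)=\ln k-(1-\delta)\mathcal H(0).$$

In all three cases the upper bound exceeds $C_k(\epsilon,\delta)$ by less than $0.06$ nats.

Section 4.2 gives further cases of equality in (4). Property 2 turns each bound into an MI-DP guarantee. Setting $\delta=0$ and quantizing $Y$ shows that $\epsilon$-DP implies $c$-MI-DP on arbitrary alphabets. Letting $k\to\infty$ shows that $c$ is optimal.

### 3.2 Related Work

Let $\delta'=(\lambda-1+2\delta)/(\lambda+1)$. Cuff and Yu [2] pass through total variation and obtain roughly $2h(\delta')+2\delta'\ln k$, where $h$ is binary entropy. Asoodeh, Aliakbarpour and Calmon [1] prove $I(X;Y)\le(1-(1-\delta)u)H(X)$. The total variation contraction coefficient is at most $\delta'$ (see [11] for recent extensions), and the general contraction bound [12, Theorem 3.1] then gives $\delta'\ln k$. In each case the coefficient of $\ln k$ stays positive at $\delta=0$. Duchi and Rogers [4] bound mutual information under approximate privacy as a tool for minimax rates, without seeking sharp constants.

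The two-input theorem of Kairouz, Oh and Viswanath [7] settles $k=2$. Applied to each row and the mixture of the other rows, it also yields $\delta\ln k+(1-\delta)\epsilon\tanh(\epsilon/2)$. The constant $\epsilon\tanh(\epsilon/2)$ is about $4c$ for small $\epsilon$. At $\epsilon=1$, $\delta=10^{-6}$ and $k=10^6$, contraction gives $6.38$ nats, the two-input argument gives $0.462$, and Theorem 1 shows that the true value is $0.1233\ldots$

The closest work concerns $\delta=0$. Kairouz, Oh and Viswanath [8] show that two likelihood levels suffice. Wang et al. [14] solve the problem for the uniform prior using subset selection, and ask about general priors. The constants $\alpha$ and $c$, and the inequality $c\le\epsilon^2/8$, appear in their paper. The constant $c$ also arises for bounded-range mechanisms [3]. At the other boundary, $\epsilon=0$, extreme channels with few inputs are studied in [13].

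Our contribution is the case where both parameters are positive and the prior is arbitrary. The first step of Lemma 2 below adapts the extreme-ray idea of [8]. Its second step shifts probability mass in the manner of Motzkin and Straus [9].

### 3.3 Proof of Theorem 1

We prove the upper bounds here and the lower bounds in Section 4. The upper bounds reduce first to an inequality for one random variable, and then to an inequality in two real variables.

Fix $\gamma\in\mathbb R$ and $\tau,w_0,a\ge0$. Put $w(s)=w_0+as$ and
$$F(Z)=\gamma\,\mathbb EZ+\tau Z^*+w_0\,\mathbb E(Z^*-\lambda Z)_++a\,\mathbb E(Z-\lambda Z')_+-\operatorname{Ent}Z.$$

**Lemma 1 (Certificate).** If $F(Z)\ge0$ for every $Z$, then
$$C_k(\epsilon,\delta)\le B(\delta):=\gamma+\tau kP(\delta)+(k-1)\,w(1/k)\,\delta.$$

*Proof.* Let $X\sim p$ and $Z_y=W_X(y)$. Then $I(X;Y)=\sum_y\operatorname{Ent}Z_y$ and $\sum_y\mathbb EZ_y=1$. By (2),
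$$\sum_y\mathbb E(Z_y^*-\lambda Z_y)_+\le\sum_jp_j\sum_{i\ne j}\delta=(k-1)\delta,$$
$$\sum_y\mathbb E(Z_y-\lambda Z_y')_+\le\delta\Big(1-\sum_ip_i^2\Big)\le\frac{k-1}k\,\delta.$$

Partition the outputs into sets $E_i$ on which row $i$ is largest, and let $U=\sum_iW_i(E_i)\ge\sum_yZ_y^*$. Summing $W_i(E_i)\le\lambda W_j(E_i)+\delta$ over $i\ne j$ gives
$$(k-1)U\le\lambda(k-U)+k(k-1)\delta.$$
Hence $U\le kP(\delta)$, the usual bound on guessing (compare [6]). Now sum $F(Z_y)\ge0$ over $y$. ∎

**Lemma 2 (Three values suffice).** Suppose $F\ge0$ on all $\{0,1\}$-valued and all $\{1,\lambda\}$-valued variables. Then $F\ge0$ on all variables with at most two values. If also $F\ge0$ on all $\{u,1,\lambda\}$-valued variables, then $F\ge0$ always.

*Proof.* First fix the probabilities of a variable with $F<0$, and vary its vector of values $z$. The hyperplanes $z_i=z_j$ and $z_i=\lambda z_j$ cut the nonnegative orthant into pointed polyhedral cones. On each cone $F$ is concave and positively homogeneous, because $\operatorname{Ent}$ is convex and the other terms are linear. So $F<0$ on some extreme ray.

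On an extreme ray, the distinct positive values form a geometric progression with ratio $\lambda$. Otherwise they would split into two groups with no ratio $1$ or $\lambda^{\pm1}$ between them, and one group could be scaled both up and down within the cone. This step does not increase the number of values, which proves the first claim.

For the second claim, take a counterexample of this form with the fewest values. Suppose it includes one of the following sets of values, and move their probabilities in the indicated direction $\dot\pi$:
$$(0,t,\lambda t):\ \dot\pi=(\lambda-1,-\lambda,1);\qquad (t,\lambda t,\lambda^2t,\lambda^3t):\ \dot\pi=(\lambda^2,-\lambda^2,-1,1).$$
In both cases
$$\sum_i\dot\pi_i=\sum_i\dot\pi_iz_i=\sum_{i,j}\dot\pi_i\dot\pi_j(z_i-\lambda z_j)_+=0.$$
With $Z^*$ held at its original value, $F$ is therefore affine along this segment of the simplex. It is negative at one endpoint, where some value has disappeared. Updating $Z^*$ can only lower $F$, so minimality is contradicted.

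Up to scale, the counterexample is thus $\{0,1\}$-valued or $\{u,1,\lambda\}$-valued. ∎

From now on we choose $R>0$ and $\eta\ge0$ and set
$$\gamma=\rho-1-\ln R,\qquad\tau=u(R+\eta-\rho).$$
On the triangle $T=\{(s,v):s,v\ge0,\ v\le(1-u)(1-s)\}$, put $M=1+(\lambda-1)s-v$ and define
$$G(s,v)=D(M,R)+\eta-v\big(\epsilon-\lambda w(s)\big).$$
For $s\in[0,1]$, define
$$L(s)=\gamma s+\tau+(1-s)w(s)+s\ln s.$$

**Lemma 3 (Two-variable test).** Suppose $\eta,\tau,w_0,a\ge0$ and $L\ge0$ on $[0,1]$. Then $G\ge0$ on the boundary of $T$. If $G\ge0$ on all of $T$, then $C_k(\epsilon,\delta)\le B(\delta)$.

*Proof.* If $Z$ is Bernoulli with mean $s>0$, then $F(Z)=L(s)$.

Next let $Z$ equal $\lambda$ with probability $s$, equal $u$ with probability $v/(1-u)$, and equal $1$ otherwise. Then
$$\mathbb EZ=M,\qquad\mathbb E[Z\ln Z]=\rho(M-1)+\epsilon v,$$
$$\mathbb E(\lambda-\lambda Z)_+=\lambda v,\qquad\mathbb E(Z-\lambda Z')_+=\lambda sv.$$
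So $F(Z)=G(s,v)$ if $s>0$, and $F(Z)\le G(s,v)$ if $s=0$. Variables with $s=0$ are multiples of $\{1,\lambda\}$-valued variables with $s>0$.

Since $G(s,0)\ge0$, the first part of Lemma 2 applies. On the boundary of $T$ the variable $Z$ has at most two values, so $G\ge F\ge0$ there. The last claim follows from Lemmas 2 and 1. ∎

It remains to choose the coefficients. For $k\alpha\ge1$, take $R=\rho$ and $\eta=0$, so that $\gamma=c$ and $\tau=0$. The condition $L\ge0$ then says that $w\ge\ell$ on $[0,1)$, where
$$\ell(s)=\frac{s(\ln(1/s)-c)}{1-s}=\int_0^1\frac{s\,dt}{t+(1-t)s}-\frac{cs}{1-s}.$$
The second expression shows that $\ell$ is concave. Also $\ell(0)=0$, and (1) gives
$$\lambda\ell(\alpha)=\epsilon+\sigma,\qquad\ell'(\alpha)=\frac{\ln(1+\chi)-\alpha\chi}{(1-\alpha)^2}>0.\tag{5}$$
Write $\ell_p$ for the tangent line to $\ell$ at $p\in(0,\alpha]$. It lies above $\ell$ and has nonnegative intercept and positive slope.

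**Lemma 4 (Large alphabets).** Let $R=\rho$, $\eta=0$ and $k\alpha\ge1$.

1. With $w=\ell_{1/k}+u\sigma^-$, we have $G\ge0$ on $T$.
2. If $k\alpha\ge2$, the same holds with $w=\ell_{1/k}$.

The proof is in Appendix B. Since $(k-1)\ell(1/k)=\ln k-c$, Lemmas 3 and 4 give the upper bounds in (a) and (b). Here Property 1 gives $\sigma^-=0$ for $\epsilon\le3$. It also gives $\beta\sigma^-<0.06$ for $k\alpha<2$, because then $\beta<2\chi+u$.

For small alphabets, define
$$K(t)=\mathcal H(t)+(1-t)\mathcal H'(t)=\ln\frac1{P(t)}-\frac{1-P(t)}{P(t)}+m\beta.$$
As $\mathcal H$ is strictly convex, $K$ is increasing, and $K(1)>0$. Let $\delta_*<1$ be the least $t\ge0$ with $K(t)\ge0$. The derivative of $\mathcal H(t)/(1-t)$ is $K(t)/(1-t)^2$, so the minimum in (4) occurs at $t=\min\{\delta,\delta_*\}$.

We have $K(0)=\beta(m-1+\phi(\beta))$, so $\delta_*=0$ exactly when $\phi(\beta)\ge1-m$. If $k\alpha\le1$, then $\beta\le\chi$ and $K(0)\ge\beta\sigma$. In that case $\delta_*>0$ forces $\epsilon>3$.

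**Lemma 5 (Small alphabets).** If $k\alpha\le1$ and $t=\min\{\delta,\delta_*\}$, then
$$C_k(\epsilon,\delta)\le\ln k-\frac{1-\delta}{1-t}\,\mathcal H(t).$$

The proof is in Appendix C. This gives (4).

## 4. Extremal Mechanisms

All priors in this section are uniform. Choosing publicly at random among mechanisms with the same $\epsilon$ averages both their values of $\delta$ and their mutual informations. The identity channel has $\delta=1$ and information $\ln k$.

### 4.1 Two Levels

We use a cyclic version of subset selection [14]. On input $i\in\mathbb Z_k$, give weight $\lambda$ to the outputs $i+1,\dots,i+j$ and weight $1$ to the rest. This channel is $\epsilon$-DP. Its mutual information is
$$c-\psi(q_j),\qquad\text{where }\psi(q)=q-1-\ln q,\quad q_j=\frac{\rho}{1+(\lambda-1)j/k}.$$
Mixing with the identity gives
$$C_k(\epsilon,\delta)\ge\delta\ln k+(1-\delta)\big(c-\psi(q_j)\big).$$
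If $j=k\alpha$, then $q_j=1$ and (3) is attained.

In general let $j=\lfloor k\alpha\rfloor\ge1$. Then $q_j\ge1>q_{j+1}$, and $q_j/q_{j+1}=1+\theta$ with $\theta\le\min\{1/j,(\lambda-1)/k\}$. Hence $\psi(q_j)\le\theta^2/2$.

Since $\theta\le1$, either $q_j\le2\ln2$ or $q_{j+1}\ge\ln2$. One of the two subset sizes therefore loses at most $\psi(\ln2)=\psi(2\ln2)<0.06$. The total gap in (b) is at most $(1-\delta)\psi(\ln 2)+\delta\beta\sigma^-<0.06$. This completes (a) and (b).

The conversion is also asymptotically sharp when only the response alphabet is limited.

**Corollary 1.** Fix $\epsilon$. The optimal MI-DP constant for $(\epsilon,\delta)$-DP mechanisms with $|\mathcal Y|\le N$ is
$$\delta\ln N+(1-\delta)c-O(N^{-2/3}),$$
uniformly in $\delta$.

*Proof.* The upper bound is (3) with Property 2. For the lower bound, let $j=\lceil N^{1/3}\rceil$, and let the number of inputs be the largest multiple of $j$ not exceeding $N-j$. Publish the input with probability $\delta$. Otherwise apply the best cyclic channel to its residue modulo $j$. This uses at most $N$ outputs and has information at least $\delta\ln(N-2j)+(1-\delta)c-O(j^{-2})$. ∎

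### 4.2 Three Levels

Fix $0\le j\le k-1$. The outputs are all vectors $f\in\mathbb R^k$ with one entry $\lambda$, exactly $j$ entries $u$, and all other entries $1$. On input $i$, output $f$ with probability proportional to $f_i$.

Each vector has sum $S_j=\lambda+k-1-j(1-u)$. For a given ordered pair of inputs, only vectors with entries $(\lambda,u)$ in those positions contribute to (2). They form a fraction $j/(k(k-1))$ of the outputs. So the channel is $(\epsilon,t_j)$-DP, where
$$t_j=\frac{j(\lambda-1)}{(k-1)S_j},\qquad P(t_j)=\frac\lambda{S_j}.$$
The posterior is $f/S_j$, and its entropy is
$$\ln\frac{S_j}\lambda+\epsilon\Big(1-\frac\lambda{S_j}\Big)+\frac{\epsilon uj}{S_j}=\mathcal H(t_j).$$

Let $k\alpha\le1$. Then (4) is attained at every $\delta=t_j\le\delta_*$. If $\delta_*$ equals some $t_j$, mixing with the identity attains (4) for all $\delta\ge\delta_*$. This includes the case $\delta_*=0$.

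Now suppose $\delta_*>0$. For $t\le\delta_*$ and $P=P(t)$, the inequality $K(t)\le0$ gives $m\beta\le(1-P)^2/P\le\beta(1-P)$. Thus
$$1-P(t)\ge m\qquad(0\le t\le\delta_*).\tag{6}$$
On the other hand, $1-P(t_{k-1})=\beta/(\lambda+\beta)<u<m$. Hence $\delta_*<t_{k-1}$, and every $t\le\delta_*$ lies in some interval $[t_j,t_{j+1}]$.

Mix these two channels to obtain parameter $t$. As a function of $P$, $\mathcal H$ equals $-\ln P$ plus an affine term. The interpolation therefore loses at most
$$\frac18\Big(\frac{P(t_{j+1})}{P(t_j)}-1\Big)^2=\frac{(1-u)^2}{8S_{j+1}^2}\le\frac{u^2}8.$$
For $\delta>\delta_*$, mix further with the identity. Since $\epsilon>3$ here, the loss is below $0.06$. This completes the proof of Theorem 1. ∎

## 5. Limits of the Linear Formula

The restriction on $k$ in (3) cannot be dropped.

**Example 1.** Take $k=27$, $\lambda=100$ and $j=13$ in Section 4.2. Then $k\alpha\approx0.996$ and $\delta=t_{13}=49.5/113.13$. The mutual information is $\ln27-\mathcal H(\delta)\approx2.6327$, whereas $\delta\ln27+(1-\delta)c\approx2.6314$.

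Every $\epsilon$-DP channel has capacity at most $c$. So this mechanism leaks more than any mechanism that publishes its input with probability $\delta$ and is $\epsilon$-DP otherwise.

Outside the stated equality cases we do not determine $C_k(\epsilon,\delta)$ exactly. The remaining gap depends on the arithmetic of $\alpha$. For instance, if $\alpha=j/k'$ with $k'\le k$, then using only $k'$ inputs gives $C_k(\epsilon,0)=c$. By [14], the uniform prior on all $k$ inputs falls short of $c$ unless $k\alpha$ is an integer.

## Appendix A. Proof of Property 1

The function $m=\frac\epsilon2\coth\frac\epsilon2-\frac\epsilon2$ is convex, with $m'=-\alpha<0$. So both $m$ and $\alpha$ decrease.

Next, $1/(1+\chi)=(\rho-1)/\epsilon$ is the mean of the density proportional to $e^{\epsilon t}$ on $[0,1]$. Its derivative is the variance, $\epsilon^{-2}-(2\sinh(\epsilon/2))^{-2}$. This is at most $1/12$, because $\sinh z\le ze^{z^2/6}$. Thus
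$$0<-\chi'\le(1+\chi)^2/12.$$
The limits at $\epsilon=0$ are immediate.

Since $\chi\le1$, we have $t(1+\chi)^2\le(1+t\chi)^2$ on $[0,1]$. Therefore
$$\sigma'=-\alpha-\chi'\int_0^1\frac{t\,dt}{(1+t\chi)^2}\le-\alpha+\frac1{12}.$$
At $\epsilon=3$ we have $\alpha\approx0.11303$, $m\approx0.15719$, $\chi\approx0.39070$ and $\phi(\chi)\approx0.84414$. So $\sigma$ decreases on $(0,3]$, and $\sigma(3)>0.001$.

For $\epsilon\ge3$ we use the following values. Each row is a decreasing function of $\epsilon$.

| $\epsilon$ | 3 | 3.5 | 4 | 5 |
|---|---|---|---|---|
| $2\chi+u$, at most | 0.832 | 0.714 | 0.621 | 0.486 |
| $1-\phi(\chi)$, at most | 0.156 | 0.140 | 0.126 | 0.104 |
| $m$, at least | 0.157 | 0.108 | 0.074 | 0.033 |

On each of $[3,3.5]$, $[3.5,4]$, $[4,5]$ and $[5,\infty)$, evaluate the first two rows at the left endpoint and $m$ at the right endpoint. This bounds $(2\chi+u)\sigma^-$ by $0.040$, $0.048$, $0.058$ and $0.051$ respectively. ∎

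## Appendix B. Proof of Lemma 4

Throughout this appendix $R=\rho$ and $\eta=0$. For $b>0$ define
$$r(b)=\int_0^1e^{-bt}dt,\qquad\omega(b)=-r'(b),\qquad\nu(b)=\frac{e^{-b}}{\omega(b)}=\frac{b^2}{e^b-1-b},\qquad\Theta(b)=\frac{r(b)}{\omega(b)}.$$
Note that $r(\epsilon)=1/\rho$. Integration by parts gives
$$b\omega=r-e^{-b},\qquad\Theta=b+\nu,\qquad\frac{2-\nu}b=-\frac{\omega'}\omega\le\frac23.\tag{7}$$
The inequality holds because $-\omega'/\omega$ is the mean of the density proportional to $te^{-bt}$ on $[0,1]$. Likewise $1/\Theta$ is the mean of the density proportional to $e^{-bt}$, so $\Theta$ increases from $2$.

The function $\nu$ decreases. Define $b_0$ by $\nu(b_0)=3/2$. Evaluation gives $0.7<b_0<0.808$.

**Lemma 6 (Critical points).** Let $w_0\ge0$ and $a>0$. Suppose $(s,v)$ is a critical point of $G$ in the interior of $T$, with $G(s,v)\le0$ and $G(s,v)<\lambda L(uM)$. Then $b=\epsilon-\lambda w(s)$ satisfies $0<b<b_0$, $b\le\epsilon$, and
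$$M=\rho e^{-b},\qquad av=(1-u)b,\qquad G(s,v)=b\big(\rho b\omega(b)-v\big).\tag{8}$$

*Proof.* The equations $\partial_vG=\partial_sG=0$ give (8), and hence $b>0$. Also $b\le\epsilon$ because $w\ge0$.

Put $\Delta=1-uM-v=(1-u)(1-s-v)>0$. Since $uM-s=u(1-s-v)$, we have $\lambda w(uM)=\epsilon-b+b\Delta/v$. Substituting this into the identity
$$\lambda L(uM)=D(M,\rho)-(1-uM)\big(\rho-\lambda w(uM)\big)$$
gives
$$\lambda L(uM)-G(s,v)=\frac{b\Delta^2}v-m(1-uM).\tag{9}$$

Suppose $b\ge b_0$. We show that (9) is nonpositive, contrary to the hypothesis. Let $q=e^{-(\epsilon-b)/3}\le1$, so that $u=e^{-b}q^3$. By (7) and $\nu(b)\le3/2$,
$$r(b)-r(\epsilon)=\int_b^\epsilon\omega\ge\tfrac32\,\omega(b)(1-q^2)\ge e^{-b}(1-q^2).$$
The condition $G\le0$ means $v\ge\rho b\omega(b)$. Hence
$$\Delta/\rho\le r(\epsilon)-r(b)+(1-u)e^{-b}\le e^{-b}q^2(1-qe^{-b}),$$
and so
$$b\Delta^2/v\le m\,\nu(b)\,q(1-qe^{-b})^2.$$
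Moreover $uM=me^{-b}\le qe^{-b}$, because $m\le e^{-\epsilon/2}\le q$. It therefore suffices to show that $q(1-qe^{-b})\le1/\nu(b)$.

As $e^{-b}<1/2$, the left side increases in $q\in[0,1]$. Thus
$$q(1-qe^{-b})\le1-e^{-b}\le\frac{11}{24}+\frac b4\le\frac12+\frac b6+\frac{b^2}{24}\le\frac1{\nu(b)}.$$
The second inequality uses $e^{-b}+b/4\ge(1+\ln4)/4>13/24$. ∎

### B.1 Part 1

On the part of $T$ with $s\le\alpha$ and $v>0$, let
$$\Phi(s,v)=\epsilon-\lambda\ell(s)-D(M,\rho)/v.$$
It suffices to show that $\zeta:=\sup\Phi\le\sigma^-$. Indeed, this gives $G\ge0$ for $s\le\alpha$. For $s\ge\alpha$, (5) gives $\lambda w(s)\ge\epsilon$, so $G\ge0$ there as well.

Suppose $\zeta>\sigma^-$, and let $(s,v)$ be a limit point of a maximizing sequence. We first exclude the boundary.

- We have $s<\alpha$, since $\Phi\le\epsilon-\lambda\ell$ and $\epsilon-\lambda\ell(\alpha)=-\sigma$.
- We then have $v>0$, since otherwise $\Phi\to-\infty$ along the sequence.
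- On $s=0$ we have $\Phi\le0$, by the tangent inequality $D(M,\rho)\ge\epsilon(1-M)$.
- On $v=(1-u)(1-s)$ with $s>0$ we have $\Phi\le0$, by Lemma 3 with $w=\ell_s$.

So $(s,v)$ is an interior local minimum, with value zero, of
$$\tilde G(s,v)=D(M,\rho)-v\big(\epsilon-\lambda\ell(s)-\zeta\big).$$

Take $w=\ell_s+u\zeta$, which has slope $a=\ell'(s)$. The corresponding $G$ has the same value and gradient as $\tilde G$ at this point, and $L(uM)>0$. Lemma 6 gives $b<b_0$ and
$$v=\rho b\omega,\qquad a=\frac{1-u}{\rho\omega},\qquad aM=(1-u)\nu,$$
where $\omega$, $\nu$ and $\Theta$ are now evaluated at $b$.

The Hessian of $\tilde G$ has entries
$$\tilde G_{ss}=\frac{(\lambda-1)^2}M+\lambda v\ell''(s),\qquad\tilde G_{sv}=\lambda a-\frac{\lambda-1}M,\qquad\tilde G_{vv}=\frac1M.$$
Its determinant is nonnegative, so $-v\ell''(s)\le a(\lambda-1)(2-\nu)$. Differentiating $(1-s)\ell(s)$ twice gives $-\ell''(s)=(1-2as)/(s(1-s))$. Using (7), we obtain
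$$1\le2as+\tfrac23\,a(1-s)J,\qquad\text{where }J=\frac{(\lambda-1)s}{\rho\omega}.\tag{10}$$

Now $(\lambda-1)s=M+v-1=\rho r(b)-1$, so
$$J=\frac{r(b)-r(\epsilon)}{\omega(b)}\le\epsilon-b.$$
It follows that $as=uJ\le e^{-1-b}$ and $a=(1-u)(\Theta-J)$. Since $\Theta<3$, inequality (10) yields
$$1\le\tfrac23J(\Theta-J)+\tfrac23(3-\Theta)uJ\le\frac{\Theta^2}6+\tfrac23(3-\Theta)e^{-1-b}.$$
The last expression increases in $\Theta\ge2$. There are two cases.

- If $b\le1/2$, then $\Theta\le2.19$, and the expression is at most $0.7994+0.54e^{-1}<0.999$.
- If $1/2\le b<b_0$, then $\Theta\le2.31$, and it is at most $0.8894+0.46e^{-3/2}<0.993$.

Both are contradictions. ∎

### B.2 Part 2

For $\epsilon\le3$ this is Part 1, so let $\epsilon>3$. Suppose that $G$ takes a negative value with $w=\ell_{1/k}$. By Lemma 3 its minimum is interior, so Lemma 6 applies, with $v>\rho b\omega(b)$. Since $(\lambda-1)(\alpha-s)=\rho-M-v$,
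$$\lambda w(\alpha)-\epsilon=\frac bv\,\rho(1-e^{-b})-2b<b\big(\Theta(b)-2\big)\le b_0\big(b_0-\tfrac12\big)<\tfrac14.\tag{11}$$

On the other hand, concavity and $1/k\le\alpha/2$ give $w(\alpha)\ge\ell_{\alpha/2}(\alpha)$. Put
$$g=\ln(2/\alpha)-1-c=\ln(2+2\chi)-m.$$
Then $\ell_{\alpha/2}(\alpha)=\alpha\big((4-\alpha)g+2\big)/(2-\alpha)^2$. Using $\lambda\alpha=(1-\alpha)/\chi$ and (1), this becomes
$$\lambda\ell_{\alpha/2}(\alpha)-\epsilon=\sigma+\frac1\chi\left[\ln2-\frac12-\frac{\alpha(g+\alpha/2)}{(2-\alpha)^2}\right].$$

For $\epsilon>3$ we have $\alpha<0.114$, $\chi<0.391$ and $\sigma>-0.156$. Since $m\ge\alpha$, also $g+\alpha/2\le\ln(2+2\chi)<1.024$. The bracket therefore exceeds $0.160$, and the right side exceeds $0.160/0.391-0.156>1/4$. This contradicts (11). ∎

## Appendix C. Proof of Lemma 5

For $k=2$ we use the theorem of [7]. Every binary-input $(\epsilon,\delta)$-DP channel is a post-processing of the channel that publishes its input with probability $\delta$, otherwise applies binary $\epsilon$-randomized response, and announces which case occurred. That channel has capacity $\ln2-(1-\delta)\mathcal H(0)$. Also $\delta_*=0$, since $\phi(u)\ge1-u/2\ge1-m$.

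Now let $k\ge3$. We apply Lemma 3.

**Choice of coefficients.** Write $P=P(t)$. Let $\kappa=0$ if $\delta_*>0$, and let $\kappa=K(0)/\beta\ge0$ if $\delta_*=0$. Set
$$M_0=\frac\lambda{kP},\qquad v_0=\beta tM_0,\qquad A=\frac{\ln(1/P)-um+u\kappa}{(1-u)(1-P)},\qquad b=A\beta t.$$
Note that
$$M_0+v_0=1+\frac{\lambda-1}k,\qquad1-\frac1k=v_0+M_0(1-P).\tag{12}$$
Choose
$$R=M_0e^b,\qquad\eta=bv_0-D(M_0,R),\qquad a=\frac{(1-u)A}{M_0},$$
$$w(s)=u(\epsilon-b+\kappa)+a(s-1/k).$$
Then $\lambda w_0=\epsilon-b+\kappa-(1-u)AP$.

**Signs.** We claim that
$$A>0,\qquad b\ge\beta t,\qquad A(1+2\beta t/3)\le2,\qquad\eta\ge0,\qquad w_0\ge0.\tag{13}$$

Suppose first that $\delta_*>0$. Then $\epsilon>3$, $\beta<0.4$ and $u<0.05$. By (6) and $\ln(1/P)\ge1-P$, we have $A\ge1$. By $\ln(1/P)\le(1-P)/\sqrt P$, we have $A\le\sqrt{1.4}/0.95<5/4$. This gives the first three claims and $b\le1/2$. Hence
$$\eta=M_0\big(b^2/A-(e^b-1-b)\big)\ge0,\qquad\lambda w_0\ge3-\tfrac12-\tfrac54>0.$$

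Suppose instead that $\delta_*=0$. Then $t=b=\eta=0$, and
$$A=\frac{(1+\beta)(k\phi(\beta)-1)}{k-1-\beta}.$$
This is positive because $\phi(\beta)\ge\ln2$. As $\alpha\le1/3<\alpha(1)$, we have $\epsilon>1$ and $\beta\le\chi(1)<4/5$. Using $(1+\beta)\phi(\beta)\le1+\beta/2$ and $k\ge3$, we get
$$A\le\frac{k-1+(k/2-1)\beta}{k-1-\beta}\le2.$$
Finally, $\epsilon+\kappa=\rho-1+\phi(\beta)$ and $(1-u)AP\le\phi(\beta)$, so $\lambda w_0\ge\rho-1>0$. This proves (13).

By (12), (13) and $k\alpha\le1$, we also have
$$\lambda\tau=M_0(1+b)+bv_0-\rho\ge M_0+v_0-\rho\ge0.$$

**The inequality $G\ge0$.** Let $d=M-M_0$. By (12),
$$\epsilon-\lambda w(s)\le\frac A{M_0}(2v_0-d-v).$$
If $d\ge2v_0$, the right side is nonpositive and $G\ge0$.

Otherwise, use $v(2v_0-d-v)\le(v_0-d/2)^2$ and the identity
$$D(M,R)+\eta=D(M,M_0)+b(v_0-d).$$
Since $b=Av_0/M_0$, these give
$$G\ge D(M,M_0)-\frac{Ad^2}{4M_0}.$$
The standard inequality $D(M,M_0)\ge d^2/(2(M_0+d/3))$, together with $d<2\beta tM_0$ and (13), shows that this is nonnegative.

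**The resulting bound.** Our choices give
$$\gamma=\ln(kP)+m-1-b,\qquad k\tau=\frac1P+b(1+\beta)-km,\qquad(k-1)w(1/k)=\beta(\epsilon-b+\kappa).$$
Using $km+\epsilon=\rho(1+\beta)$, we find for every $z\in[0,1]$ that
$$B(z)=\ln k-\mathcal H(t)-(z-t)\mathcal H'(t)+\beta\kappa z.\tag{14}$$

**The inequality $L\ge0$.** By (14),
$$kL(1/k)=B(1)-\ln k=\beta\kappa-K(t)\ge0.$$
By (12) and the definition of $A$,
$$L'(1/k)=um-u\kappa-\ln(1/P)+(1-u)A(1-P)=0.$$
Also $L''(s)=1/s-2a$, and $2a=2u(1-u)AkP\le k$. So $1/k$ minimizes $L$ on the initial interval where $L$ is convex, and $L\ge0$ there. On the remaining interval $L$ is concave, and $L(1)=uG(1,0)\ge0$. Hence $L\ge0$ throughout.

**Conclusion.** Lemma 3 gives $C_k(\epsilon,\delta)\le B(\delta)$. Since $\kappa t=0$, equation (14) gives $B(t)=\ln k-\mathcal H(t)$, which settles the case $t=\delta$. If $t=\delta_*$, then also $B(1)=\ln k$. As $B$ is affine,
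$$B(\delta)=\ln k-\frac{1-\delta}{1-t}\,\mathcal H(t).\qquad∎$$
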